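\documentclass[a4paper,reqno,11pt]{article}
\usepackage[hmargin=2.2cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\d{\mathrm d}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\pa{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the differential equations\\ for deformed sine kernel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Tarricone used a Riemann-Hilbert problem to show that the Fredholm determinant of the sine kernel deformed by a weight $w$ is governed by an integro-differential Painlev\'e V system and by a PDE of Its, Izergin, Korepin, and Slavnov. We give an elementary proof of their results. It rests on one formula for the variation of the resolvent kernel with respect to $w$, which we apply to three deformations of the weight. The same argument extends the integro-differential system to weights with jumps.
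\end{abstract}

\section{Introduction}

\paragraph{Context.}
The sine kernel is the Fourier transform of the indicator function of an interval. It describes the bulk of the spectrum of large Hermitian random matrices, and free fermions at zero temperature. At positive temperature, the indicator function is replaced by a Fermi weight \cite{DLMS, IIKS, Johansson}, and yet another weight appears in the elliptic Ginibre ensemble \cite{BL}. Claeys and Tarricone \cite{CT} derived differential equations for the associated Fredholm determinants which hold for every Schwartz weight. The purpose of this note is to obtain these equations directly from Fredholm's formulas.

\paragraph{Deformed sine kernel determinants.}
Given an integrable function $w:\R\to\C$, let $\mathcal K_w^{\sin}$ be the integral operator with kernel
\[
\mathrm K_w^{\sin}(x,x')=\int_\R \e^{2\pi\i(x-x')\lambda}w(\lambda)\d\lambda,
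\]
and set
\be\label{def:F}
F_w(s)=\det\left(1-\mathcal K_w^{\sin}|_{\left[-\frac{s}{2\pi},\frac{s}{2\pi}\right]}\right),\qquad s>0.
\ee
The choice $w=\ell\chi_{(-1/2,1/2)}$ gives $\ell$ times the sine kernel. In that case, a theorem of Jimbo, Miwa, M\^ori, and Sato \cite{JMMS}, reproved by Tracy and Widom \cite{TW}, states that $\nu=s\pa_s\log F_w$ satisfies the $\sigma$-form of the Painlev\'e V equation,
\be\label{eq:PV}
(s\nu'')^2+4(s\nu'-\nu)\left(s\nu'-\nu+(\nu')^2\right)=0.
\ee
For the Fermi weight, Its, Izergin, Korepin, and Slavnov \cite{IIKS} found a PDE in $s$ and the chemical potential. For smooth, even, exponentially decaying weights, Bothner and Little \cite{BL} found an integro-differential equation of Painlev\'e V type, different from the one considered below. Riemann-Hilbert (RH) problems remain the usual tool for these determinants and their relatives, see e.g.\ \cite{BCJT, BJ, Xu}.

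\paragraph{Objectives.}
The proof in \cite{CT}, which is the only one we know for general complex weights, goes as follows. The operator is first replaced by an integrable one, whose resolvent is encoded in a $2\times2$ RH problem. The solution of this problem and its expansion at infinity are shown to be differentiable in the parameters. Liouville's theorem then gives a Lax pair, residue computations give trace formulas, and a small norm analysis as $s\to0$ fixes the constants of integration.

We will prove the four theorems of \cite{CT} without any of these steps. We keep the operator in convolution form and study the values of its resolvent kernel at the corners of the square on which it is defined. Apart from Fredholm's classical theorem, we need only calculus and elementary Fourier analysis.

\section{Statement of results}

\paragraph{The integro-differential system.}
We call $w:\R\to\C$ \emph{admissible} if it is integrable and its distributional derivative $\d w$ is a complex measure with $\int_\R(1+|\lambda|)\,|\d w(\lambda)|<\infty$. Every Schwartz function is admissible, with $\d w(\lambda)=w'(\lambda)\d\lambda$. For such functions, the following statement is the main result of \cite{CT}, namely \cite[Theorem 2.1]{CT}.

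\begin{theorem}\label{thm:s}
Let $w$ be admissible.
\begin{itemize}
\item[(i)] There are functions $\phi(\lambda;s)$ and $\psi(\lambda;s)$, defined for $\lambda\in\R$ and for all $s>0$ with $F_w(s)\neq0$, such that
\be\label{eq:main}
\pa_s s\pa_s\log F_w(s)=\frac1\pi\int_\R\lambda\,\phi(\lambda;s)\psi(\lambda;s)\,\d w(\lambda).
\ee
They satisfy
\begin{align}
\pa_s\phi(\lambda;s)&=\i\lambda\phi(\lambda;s)-\frac{1}{2\pi\i s}\left(\int_\R\phi(\mu;s)^2\d w(\mu)\right)\psi(\lambda;s),\label{eq:phi}\\
\pa_s\psi(\lambda;s)&=-\i\lambda\psi(\lambda;s)+\frac{1}{2\pi\i s}\left(\int_\R\psi(\mu;s)^2\d w(\mu)\right)\phi(\lambda;s),\label{eq:psi}
\end{align}
and $\phi(\lambda;s)\sim\e^{\i s\lambda}$, $\psi(\lambda;s)\sim\e^{-\i s\lambda}$ as $\lambda\to\pm\infty$. If $0\leq w\leq1$, then $F_w$ has no zeros.
\item[(ii)] If $w$ is even, then $\psi(\lambda;s)=\phi(-\lambda;s)$. In this case \eqref{eq:phi} is a closed equation for $\phi$, and \eqref{eq:main} expresses $F_w$ in terms of $\phi$ alone.
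\end{itemize}
\end{theorem}

\begin{remark}
The functions $\phi$ and $\psi$ are given explicitly in \eqref{def:phipsi}. The class of admissible weights contains the products of a smooth function with the indicator function of a compact interval, about which \cite[Remark 1.2]{CT} asks.
\end{remark}

\paragraph{Recovering Painlev\'e V.}
Since $w=\ell\chi_{(-1/2,1/2)}$ is admissible, \eqref{eq:PV} follows without a limiting procedure. Write $\phi_\pm=\phi(\pm\frac12;s)$, and let $b$ be the coefficient of $\psi$ in \eqref{eq:phi}. As $\d w=\ell(\delta_{-1/2}-\delta_{1/2})$, Theorem \ref{thm:s} gives
\[
\nu'=-\frac\ell\pi\phi_+\phi_-,\qquad 2\i sb=\frac\ell\pi(\phi_+^2-\phi_-^2),\qquad \nu''=-\frac{\ell}{\pi}\,b\,(\phi_+^2+\phi_-^2).
\]
Hence $(s\nu'')^2=4s^2b^2\left((\nu')^2-s^2b^2\right)$. This is \eqref{eq:PV}, because $s\nu'-\nu=s^2\pa_s^2\log F_w=-s^2b^2$ by \eqref{eq:a} below.

\paragraph{The PDE.}
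Consider next a function $W:\R\to\C$ such that
\be\label{hyp}
\lambda\mapsto W(\lambda^2-y)\ \text{ is a Schwartz function for every }y\in\R.
\ee
Equivalently, $W$ is smooth, and $W$ and all its derivatives decay faster than any power at $+\infty$. We write $Q_W(y,s)=F_{W(\cdot^2-y)}(s)$ and $\sigma_W=\log Q_W$. The next result is \cite[Theorem 2.5]{CT}.

\begin{theorem}\label{thm:q}
Assume \eqref{hyp}. On the set of all $y\in\R$, $s>0$ with $Q_W(y,s)\neq0$, the function $\sigma=\sigma_W$ satisfies
\be\label{PDEsigma}
(\pa_s^2\pa_y\sigma)^2=4\pa_s^2\sigma\left(-2s\pa_s\pa_y\sigma+2\pa_y\sigma-(\pa_s\pa_y\sigma)^2\right),
\ee
and $-\pa_s^2\sigma$ has a smooth square root $q$, which satisfies
\be\label{PDE}
\pa_s\left(\frac{\pa_s\pa_yq}{2q}\right)=\pa_y(q^2)-1.
\ee
If $0\leq W\leq1$, this set is all of $\R\times(0,\infty)$.
\end{theorem}

\begin{remark}
Neither equation depends on the branch of the logarithm or on the sign of $q$. We will see that $\pa_s\pa_yq=-2q(s+\pa_s\pa_y\sigma)$, which gives a meaning to the quotient in \eqref{PDE} also at the zeros of $q$.
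\end{remark}

\paragraph{Asymptotics and initial data.}
In the last two results, $\sigma_W$ is the branch which is continuous in $s$ and vanishes at $s=0$. They correspond to \cite[Theorems 2.8 and 2.9]{CT}.

\begin{theorem}\label{thm:as}
Assume \eqref{hyp}, and let $\tau=\frac{2s}{\pi}\int_0^\infty|W(\lambda^2-y)|\d\lambda$. If $\tau\leq\frac12$, then $Q_W(y,s)\neq0$ and
\be\label{eq:as}
\left|\sigma_W(y,s)+\frac{2s}{\pi}\int_0^\infty W(\lambda^2-y)\d\lambda\right|\leq\tau^2.
\ee
Moreover, $\tau\to0$ as $s\to0$ with $y$ fixed, and as $y\to-\infty$ with $s$ bounded.
\end{theorem}

\begin{remark}
In \cite{CT}, the conclusion is written as $\sigma_W\sim-\frac{2s}{\pi}\int_0^\infty W(\lambda^2-y)\d\lambda$. By \eqref{eq:as}, the ratio of the two sides tends to $1$ as $s\to0$ whenever the integral is non-zero, and in all the above regimes if for instance $W>0$. For oscillating $W$, such as $W(r)=\e^{-r}\sin r$, the integral can vanish along a sequence $y\to-\infty$, and the relation has to be read in the sense of \eqref{eq:as}.
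\end{remark}

\begin{theorem}\label{thm:scattering}
Let $f:\R\to\C$ be such that $\lambda\mapsto f(y-\lambda^2)$ is a Schwartz function for every $y\in\R$, and put
\be\label{def:W}
W(r)=-2\int_0^\infty f'(-u^2-r)\d u.
\ee
Then $\sigma_W$ satisfies \eqref{PDEsigma} wherever $Q_W\neq0$, and $\lim_{s\to0}s^{-1}\sigma_W(y,s)=f(y)$ for every $y\in\R$.
\end{theorem}

\paragraph{Methodology and outline.}
In Section \ref{sec:prelim}, we introduce three corner values $a,b,c$ of the resolvent kernel and differentiate them in $s$ and in $w$. Their variations in $w$ turn out to be the integrals of $\phi\psi$, $\phi^2$, and $\psi^2$ against the variation of the weight. In Section \ref{sec:s}, we translate and dilate $w$. The effect of these two operations on $a,b,c$ is evident, and comparing it with the variation formula proves Theorem \ref{thm:s}. In Section \ref{sec:PDE}, we apply the same formula to the deformation in $y$ and obtain Theorem \ref{thm:q}. Section \ref{sec:as} contains the proofs of Theorems \ref{thm:as} and \ref{thm:scattering}.

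Several of the ingredients are known. Proposition \ref{prop:s} belongs to Krein's theory of continuous analogues of orthogonal polynomials \cite{Krein}, and we reprove it along the lines of \cite{Denisov}; see \cite{Sakhnovich} for Krein systems in random matrix theory. Endpoint values of the resolvent are central in \cite{TW}, and our use of translations takes the place of the commutator with multiplication by $x$ used there. They also appear for convolution kernels in \cite{BJ}. Squared eigenfunctions are familiar as gradients in scattering theory \cite{Kaup}, and deriving identities from infinitesimal changes of variables is the idea behind Virasoro constraints \cite{ASvM}. The relation $(\pa_\lambda+2\lambda\pa_y)w=0$ was exploited in \cite{IIKS, CT}. The argument for $F_w\neq0$ and the computation in Section \ref{sec:as} which inverts \eqref{def:W} are taken from \cite{CT}. Our contribution is the observation that, given Krein's system, all the nonlinear equations above come from the single formula \eqref{eq:var}.

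\section{Preliminaries on the resolvent kernel}\label{sec:prelim}

\subsection{Fredholm's formulas}
Let $w$ be integrable, and define the continuous function
\be\label{def:k}
k(t)=\frac1\pi\int_\R\e^{2\i\lambda t}w(\lambda)\d\lambda.
\ee
The substitution $t=\pi x+s/2$ turns the operator in \eqref{def:F} into the operator $\mathcal K$ with kernel $k(t-u)$ on $[0,s]$. Its determinant and its first minor are, for $t,u\in\R$,
\begin{align*}
F_w(s)&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{[0,s]^n}\det\big(k(v_j-v_l)\big)_{j,l=1}^n\,\d^nv,\\
N(t,u;s)&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{[0,s]^n}\det\begin{pmatrix}k(t-u)&k(t-v_l)\\k(v_j-u)&k(v_j-v_l)\end{pmatrix}_{j,l=1}^n\d^nv.
\end{align*}
By Hadamard's inequality, both series converge locally uniformly. For the same reason, they can be differentiated term by term in $s$, and in any parameter with respect to which $k$ has a jointly continuous derivative.

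We use Fredholm's theorem \cite{Fredholm} (see also \cite[Chapter 24]{Lax}) in the following form. If $F_w(s)=0$, then $\mathcal K\xi=\xi$ has a non-zero solution in $C[0,s]$. If $F_w(s)\neq0$, then $R(t,u)=N(t,u;s)/F_w(s)$ satisfies, for all $t,u\in\R$,
\be\label{eq:res}
R(t,u)-k(t-u)=\int_0^sk(t-v)R(v,u)\d v=\int_0^sR(t,v)k(v-u)\d v.
\ee
In that case $(1-\mathcal K)^{-1}=1+\mathcal R$ on $C[0,s]$, where $\mathcal R$ is the operator with kernel $R$.

From now on we assume that $F_w(s)\neq0$. For $\lambda\in\R$, define
\be\label{def:gh}
g(t)=\e^{2\i\lambda t}+\int_0^sR(t,v)\e^{2\i\lambda v}\d v,\qquad h(u)=\e^{-2\i\lambda u}+\int_0^s\e^{-2\i\lambda v}R(v,u)\d v.
\ee
The reflection $t\mapsto s-t$ conjugates $\mathcal K$ into its transpose. Therefore $R(t,u)=R(s-u,s-t)$ on $[0,s]^2$, and consequently $h(u)=\e^{-2\i\lambda s}g(s-u)$. This allows us to define
\be\label{def:abc}
a=R(0,0)=R(s,s),\qquad b=R(s,0),\qquad c=R(0,s),
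\ee
and
\be\label{def:phipsi}
\phi(\lambda;s)=\e^{-\i\lambda s}g(s)=\e^{\i\lambda s}h(0),\qquad\psi(\lambda;s)=\e^{-\i\lambda s}g(0)=\e^{\i\lambda s}h(s).
\ee

\subsection{Dependence on $s$}

\begin{proposition}\label{prop:s}
We have
\be\label{eq:a}
\pa_s\log F_w=-a,\qquad\pa_sa=bc,
\ee
and $\phi,\psi$ solve the Zakharov-Shabat system
\be\label{eq:ZS}
\pa_s\phi=\i\lambda\phi+b\psi,\qquad\pa_s\psi=-\i\lambda\psi+c\phi.
\ee
\end{proposition}

\begin{proof}
The integrands in the series for $F_w$ are symmetric, so termwise differentiation gives $\pa_sF_w=-N(s,s;s)=-aF_w$. Next, differentiate the first equation in \eqref{eq:res} with respect to $s$, with $t$ and $u$ fixed. This gives $(1-\mathcal K)\pa_sR(\cdot,u)=k(\cdot-s)R(s,u)$. Since $(1-\mathcal K)^{-1}k(\cdot-s)=R(\cdot,s)$, we obtain
\[
\pa_sR(t,u)=R(t,s)R(s,u),\qquad t,u\in[0,s].
\]
For $t=u=0$, this is $\pa_sa=bc$. Substituting it into the $s$-derivative of \eqref{def:gh}, we find $\pa_sh(0)=b\,h(s)$ and $\pa_sg(0)=c\,g(s)$. By \eqref{def:phipsi}, these are the two equations \eqref{eq:ZS}.
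\end{proof}

\subsection{Dependence on $w$}

We now fix $s$ and let the weight depend on a real parameter $\epsilon$, with $w_0=w$. A dot denotes the $\epsilon$-derivative at $\epsilon=0$.

\begin{proposition}\label{prop:var}
Suppose that $k_\epsilon(t)$ and $\pa_\epsilon k_\epsilon(t)$ are jointly continuous in $(\epsilon,t)$, and that $\dot k(t)=\frac1\pi\int_\R\e^{2\i\lambda t}\d\rho(\lambda)$ for a finite complex measure $\rho$. Then
\be\label{eq:var}
\dot a=\frac1\pi\int_\R\phi\psi\,\d\rho,\qquad\dot b=\frac1\pi\int_\R\phi^2\,\d\rho,\qquad\dot c=\frac1\pi\int_\R\psi^2\,\d\rho.
\ee
\end{proposition}

\begin{proof}
Differentiating $1+\mathcal R=(1-\mathcal K)^{-1}$ gives $\dot{\mathcal R}=(1+\mathcal R)\dot{\mathcal K}(1+\mathcal R)$. The kernel of $\dot{\mathcal K}$ is $\frac1\pi\int_\R\e^{2\i\lambda t}\e^{-2\i\lambda u}\d\rho(\lambda)$, so by \eqref{def:gh},
\[
\dot R(t,u)=\frac1\pi\int_\R g(t)h(u)\,\d\rho(\lambda).
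\]
Both sides are continuous on $[0,s]^2$. We evaluate them at $(0,0)$, $(s,0)$, and $(0,s)$, and use \eqref{def:phipsi}.
\end{proof}

\section{The equations in $s$}\label{sec:s}

Let $w$ be admissible. Integrating by parts in \eqref{def:k}, and then differentiating in $t$, we have
\be\label{eq:ibp}
-2\i t\,k(t)=\frac1\pi\int_\R\e^{2\i\lambda t}\d w(\lambda),\qquad-\big(tk(t)\big)'=\frac1\pi\int_\R\e^{2\i\lambda t}\lambda\,\d w(\lambda).
\ee
In particular, $tk(t)$ is continuously differentiable, so that both families below meet the continuity assumption of Proposition \ref{prop:var}.

\subsection{Translation of the weight}
Take $w_\epsilon(\lambda)=w(\lambda+\epsilon)$. Then $k_\epsilon(t)=\e^{-2\i\epsilon t}k(t)$, and $\d\rho=\d w$ by \eqref{eq:ibp}. The operator $\mathcal K$ is merely conjugated by multiplication with $\e^{-2\i\epsilon t}$, hence $R_\epsilon(t,u)=\e^{-2\i\epsilon(t-u)}R(t,u)$. Thus $\dot b=-2\i sb$ and $\dot c=2\i sc$, and \eqref{eq:var} becomes
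\be\label{eq:trace}
-2\i sb=\frac1\pi\int_\R\phi^2\,\d w,\qquad2\i sc=\frac1\pi\int_\R\psi^2\,\d w.
\ee
Inserting these values of $b$ and $c$ in \eqref{eq:ZS}, we get \eqref{eq:phi} and \eqref{eq:psi}.

\subsection{Dilation of the weight}
Take $w_\epsilon(\lambda)=w(\e^\epsilon\lambda)$. Then $k_\epsilon(t)=\e^{-\epsilon}k(\e^{-\epsilon}t)$, and $\d\rho=\lambda\,\d w$ by \eqref{eq:ibp}. Rescaling the interval shows that $F_{w_\epsilon}(s)=F_w(\e^{-\epsilon}s)$, hence $a_\epsilon(s)=\e^{-\epsilon}a(\e^{-\epsilon}s)$ by \eqref{eq:a}. Thus
\[
\dot a=-\pa_s(sa)=\pa_ss\pa_s\log F_w,
\]
and the first identity in \eqref{eq:var} is \eqref{eq:main}.

\subsection{End of the proof of Theorem \ref{thm:s}}
By \eqref{def:gh} and the Riemann-Lebesgue lemma, $\e^{-\i\lambda s}\phi=h(0)$ and $\e^{\i\lambda s}\psi=g(0)$ tend to $1$ as $\lambda\to\pm\infty$.

If $w$ is even, then $k$ is even and $R$ is symmetric. It follows that $b=c$, and that $\lambda\mapsto-\lambda$ exchanges $g$ and $h$. By \eqref{def:phipsi}, this gives $\psi(\lambda;s)=\phi(-\lambda;s)$.

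Finally, let $0\leq w\leq1$ and $s>0$. Suppose that $\xi\in C[0,s]$ satisfies $\mathcal K\xi=\xi$, and put $\widehat\xi(\lambda)=\int_0^s\e^{-2\i\lambda t}\xi(t)\d t$. By \eqref{def:k} and Plancherel's theorem,
\[
0=\int_0^s\overline{\xi}\,(\xi-\mathcal K\xi)\,\d t=\frac1\pi\int_\R(1-w)\,|\widehat\xi|^2\,\d\lambda.
\]
As $w$ is integrable, the set where $w<1$ has positive measure. The entire function $\widehat\xi$ vanishes almost everywhere on this set, so $\xi=0$. Hence $F_w(s)\neq0$, and Theorem \ref{thm:s} is proved.

\section{The equations in $y$ and $s$}\label{sec:PDE}

Let $w(\lambda)=W(\lambda^2-y)$ with $W$ as in \eqref{hyp}. Then $k$ is smooth in $(t,y)$. After the substitution $v_j=sx_j$ in the series of Section \ref{sec:prelim}, we see that $Q_W$ is smooth on $\R\times[0,\infty)$, and that $a,b,c$ are smooth where $Q_W\neq0$. Since $w$ is even, we can set $q=b=c$. We denote partial derivatives by subscripts. By \eqref{eq:a},
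\be\label{eq:sigmaq}
\sigma_s=-a,\qquad a_s=q^2,
\ee
so $q$ is a smooth square root of $-\sigma_{ss}$.

\subsection{The equation for $q$}
Proposition \ref{prop:var}, applied to the deformation in $y$, gives
\[
a_y=\frac1\pi\int_\R\phi\psi\,w_y\,\d\lambda,\qquad q_y=\frac1\pi\int_\R\phi^2\,w_y\,\d\lambda.
\]
We may differentiate the second integral in $s$. Indeed, $w_y$ is a Schwartz function, while $\phi$ and $\psi$ are bounded in $\lambda$, locally uniformly in $s$, so that $\phi_s=O(1+|\lambda|)$ by \eqref{eq:ZS}. Using \eqref{eq:ZS}, then $2\lambda w_y=-w'$, and then \eqref{eq:trace}, we find
\be\label{eq:qsy}
q_{sy}=\frac1\pi\int_\R\left(2\i\lambda\phi^2+2q\phi\psi\right)w_y\,\d\lambda=-\frac\i\pi\int_\R\phi^2\,\d w+2qa_y=2q(a_y-s).
\ee
Since $\pa_s(a_y-s)=(q^2)_y-1$ by \eqref{eq:sigmaq}, this proves \eqref{PDE}.

\subsection{The equation for $\sigma$}
Consider
\[
E=q_y^2-a_y^2+2sa_y+2\sigma_y.
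\]
By \eqref{eq:sigmaq} and \eqref{eq:qsy},
\[
E_s=2q_yq_{sy}-2(a_y-s)a_{sy}=4qq_y(a_y-s)-4qq_y(a_y-s)=0.
\]
At $s=0$, we have $Q_W=1$ and $a=q=k(0)$ for every $y$, so $E(y,0)=0$. Consequently $E(y,s)=0$ if $Q_W(y,\cdot)$ has no zero on $[0,s]$. In that case,
\[
\sigma_{ssy}^2=4q^2q_y^2=-4\sigma_{ss}\left(\sigma_{sy}^2+2s\sigma_{sy}-2\sigma_y\right),
\]
which is \eqref{PDEsigma}.

To allow zeros between $0$ and $s$, we fix $(y,s)$ and replace $W$ by $zW$, $z\in\C$. The difference of the two sides of \eqref{PDEsigma}, multiplied by $Q_{zW}^6$, is a polynomial in $s$, $Q_{zW}$, and the partial derivatives of $Q_{zW}$. By the Fredholm series, it is an entire function of $z$. It vanishes for small $z$, because $Q_{zW}(y,\cdot)$ is then close to $1$ on $[0,s]$. It therefore vanishes at $z=1$.

The last assertion of Theorem \ref{thm:q} is contained in Theorem \ref{thm:s}, so Theorem \ref{thm:q} is proved.

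\section{Proofs of Theorems \ref{thm:as} and \ref{thm:scattering}}\label{sec:as}

Let $M=\frac1\pi\int_\R|w|\d\lambda$, so that $|k|\leq M$ and $\tau=sM$, and assume that $\tau\leq\frac12$. For each $s'\leq s$, the operator $\mathcal K$ has norm at most $\frac12$ on $C[0,s']$. Hence $Q_W(y,s')\neq0$, and \eqref{eq:res} gives first $|R|\leq2M$ on $[0,s']^2$ and then $|a(s')-k(0)|\leq2M^2s'$. Integrating $\sigma_s=-a$ from $0$ to $s$, we obtain
\[
|\sigma_W(y,s)+sk(0)|\leq M^2s^2=\tau^2.
\]
This is \eqref{eq:as}. Since $M\to0$ as $y\to-\infty$ by the decay of $W$, Theorem \ref{thm:as} follows.

Now let $f$ be as in Theorem \ref{thm:scattering}. Then $f$ is smooth, and $f$ and all its derivatives decay faster than any power at $-\infty$. We can thus differentiate \eqref{def:W} under the integral sign. For all $m,n\geq0$, the bound
\[
|f^{(n+1)}(-u^2-r)|\leq C_{m,n}\,r^{-m}(1+u^2)^{-1},\qquad r\geq1,
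\]
shows that $W^{(n)}(r)=O(r^{-m})$ as $r\to+\infty$. So $W$ satisfies \eqref{hyp}, and \eqref{PDEsigma} holds by Theorem \ref{thm:q}. Finally, by \eqref{eq:as} and polar coordinates,
\[
\lim_{s\to0}\frac{\sigma_W(y,s)}{s}=\frac4\pi\int_0^\infty\!\!\int_0^\infty f'(y-u^2-\lambda^2)\,\d u\,\d\lambda=2\int_0^\infty f'(y-r^2)\,r\,\d r=f(y).
\]
This proves Theorem \ref{thm:scattering}.

\end{document}
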